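# Consistent Rationing Without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract:** Young showed that every continuous, consistent and symmetric rule for dividing an amount among claimants maximizes an additively separable welfare function. Many rules are not symmetric, and the known extension of his theorem to such rules needs two further axioms. We determine what the rules are without those axioms. A rule is resource monotonic and consistent if and only if it pays the units of the various claims in the order of an index on which at most two claimants are tied at any level. Two tied claimants may share in any monotone way whatever. It follows that every continuous, monotonic and consistent rule maximizes an additively separable concave welfare function, up to two-person ties. A single cancellation axiom characterizes the continuous rules for which the ties can be removed, and the welfare function can then be taken to be jointly continuous. We also give a polynomial-time test of whether finitely many observed divisions come from a monotonic and consistent rule.

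## 1 Introduction

A rule for dividing an estate among creditors is *consistent* if any group of creditors, on pooling their awards and applying the rule again, get back what they had. The central result on consistency is due to Young (1987). He showed that a continuous, consistent and symmetric rule is *parametric*: each award is a function of the recipient's claim and of a common parameter, which is raised until the estate is exhausted. Equivalently, the rule maximizes a sum of strictly concave functions, one for each claimant.

Symmetry is essential to Young's argument, but it is often inappropriate. Bankruptcy law distinguishes employees from bondholders, and tax law distinguishes households with the same income. What are the consistent rules when identities matter?

Stovall (2014) gave the closest answer so far. He characterized the asymmetric parametric rules by continuity, bilateral consistency and resource monotonicity, together with two new axioms, *intrapersonal consistency* and *N-continuity*. These restrict how a rule indirectly compares different versions of the same claimant, and he showed that neither can be omitted. So the three standard axioms admit further rules. To our knowledge, the problem of describing all of them has remained open. We solve it here.

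Our approach is to regard a claim as a continuum of units, and to let the rule reveal which units are paid before which. Without symmetry this relation can have cycles, and then it has no strictly order-preserving numerical representation. The key observation is that a cycle, however long, can involve only two claimants. Collapsing the cycles therefore loses little. The resulting index determines the awards except at levels where two claimants are tied.

This has three consequences. First, it gives a complete description of the monotonic and consistent rules, with no continuity assumption. Second, it shows that additive separability does not depend on symmetry or on any substitute for it. Every continuous rule in the class maximizes a separable concave function, and all that the function can leave undecided is how two people share a given amount. Third, it tells us exactly what the axioms imply for finite data.

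Several earlier papers bear on ours; Moulin (2002) and Thomson (2019) survey the field. Kaminski (2006) extends Young's theorem to general spaces of types, keeping symmetry among claimants of the same type. Moulin (2000) and Chambers (2006) characterize asymmetric consistent rules under strong composition axioms; see also Schlegel (2026). Priority classes with exactly two members already play an exceptional role in Moulin's theorem. Our results show that such exceptions are a feature of consistency itself. Revealed priority relations, and their transitivity across three distinct claimants, go back to Dagan and Volij (1997), Kaminski (2000) and Stovall (2014). Our result on cycles is an analogue of Bondy's (1976) result that a strongly connected multipartite tournament with at least three parts contains a directed triangle. The numerical constructions adapt familiar ideas of Debreu (1954), Nachbin (1965) and Peleg (1970).

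Section 2 introduces indices and gives examples. Section 3 states the axioms, and Section 4 the representation theorems. Section 5 treats finite data, and Section 6 concludes. Proofs are collected in the Appendix.

## 2 Describing Division Rules

### 2.1 Problems and rules

Fix a finite or countably infinite set $I$ of at least two potential claimants. For a vector $x$, write $|x|$ for the sum of its coordinates.

A *problem* $(N,c,E)$ consists of a finite nonempty set $N\subseteq I$, claims $c\in(0,\infty)^N$, and an endowment $E\in[0,|c|]$. An *awards vector* for it is a vector $x$ with $0\le x\le c$ and $|x|=E$. A *rule* $\varphi$ chooses an awards vector for each problem.

If $p\le q$, a *path* from $p$ to $q$ is a subset of the box $[p,q]$ that is totally ordered by $\le$ and contains a point with each total between $|p|$ and $|q|$. A path contains both $p$ and $q$.

### 2.2 Indices

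A *unit* is a triple $(i,c,t)$ with $i\in I$ and $0<t<c$. We think of it as the $t$-th dollar owed to $i$ when her claim is $c$, and call $i$ its *owner*. The set $X$ of units is a disjoint union of open subsets of the plane, one for each owner, and is topologized accordingly.

**Definition 1.** An *index* is a function $u$ from $X$ to a linearly ordered set of *levels* such that $u_i(c,t)=u(i,c,t)$ is nondecreasing in $t$. An awards vector $x$ *respects* $u$ if
$$u_i(c_i,s)\le u_j(c_j,t)\quad\text{whenever } i,j\in N,\ 0<s<x_i,\ x_j<t<c_j .$$
A rule respects $u$ if all the vectors that it chooses do.

Thus no paid unit has a higher level than an unpaid one. Suppose that $x$ and $y$ both respect $u$ for the same claims, and that $x_i>y_i$ and $x_j<y_j$. Applying the definition to each vector shows that
$$u_i(c_i,s)=u_j(c_j,t)\quad\text{for all } s\in(y_i,x_i),\ t\in(x_j,y_j). \tag{1}$$
So an index can fail to determine the awards only if two claimants have intervals of units at the same level.

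**Definition 2.** Claimant $i$ is *flat* at level $\lambda$ if, for some claim $c$, the function $u_i(c,\cdot)$ equals $\lambda$ on a nondegenerate interval. The index is *sparse* if at most two claimants are flat at each level.

Let $\ell_i(c,\lambda)$ and $r_i(c,\lambda)$ be the lengths of the intervals $\{t:u_i(c,t)<\lambda\}$ and $\{t:u_i(c,t)\le\lambda\}$. When $N$ and the claims are understood, we write $\ell(\lambda)$ and $r(\lambda)$ for the corresponding vectors.

**Definition 3.** A *tie-breaking scheme* for a sparse index specifies, for each level $\lambda$ at which two claimants $i,j$ are flat and each pair of claims $(c_i,c_j)$, a path from $(\ell_i(\lambda),\ell_j(\lambda))$ to $(r_i(\lambda),r_j(\lambda))$.

An awards vector $x$ is *admissible* if it respects the index and, for each such level with $i,j\in N$, the pair $(x_i,x_j)$ lies on the path whenever it lies in the rectangle with these corners.

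The paths for different pairs of claims need not be related in any way.

**Proposition 1.** *Given a sparse index and a tie-breaking scheme, every problem has exactly one admissible awards vector.*

We call the rule that chooses this vector an *index rule*.

**Example 1.** The proportional rule has index $t/c$, constrained equal awards has index $t$, and constrained equal losses has index $t-c$. Serving the claimants in numerical order has index $u_i=i$.

More generally, a *parametric* rule chooses the vectors $(f_i(c_i,\lambda))_{i\in N}$, where $\lambda$ ranges over a closed interval of the extended real line and $f_i(c,\cdot)$ rises continuously and monotonically from $0$ to $c$. It has the index $\min\{\lambda:f_i(c,\lambda)\ge t\}$, on which nobody is flat. ∎

**Example 2.** Let $u_2(c,t)=c$, and let $u_i(c,t)=t$ for $i\ne2$. The other claimants receive constrained equal awards, but they wait at level $c_2$ while claimant 2 is paid in full. Only claimant 2 is ever flat.

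This rule is not parametric. If it were, then for each $c<1$ the set $\{\lambda:0<f_2(c,\lambda)<c\}$ would be a nondegenerate interval on which $f_1(1,\lambda)=c$. That would give uncountably many disjoint nondegenerate intervals. ∎

**Example 3.** Let $u_1=u_2=0$, and let $u_i=i$ for $i>2$. Claimants 1 and 2 share by a weighted average of "1 first" and "2 first", with a continuous weight $\theta(c_1,c_2)\in[0,1]$ on the former. Suppose that
$$\theta(1,1)=\theta(2,2)=1,\qquad \theta(1,2)=\theta(2,1)=0.$$

This rule is not the unique maximizer of any function $\sum_i W_i(c_i,x_i)$, concave or not. To see this, put $g_i(c)=W_i(c,1)-W_i(c,0)$. The four two-person problems with these claims and $E=1$ would require
$$g_1(1)>g_2(1)>g_1(2)>g_2(2)>g_1(1).$$
So two-person ties cannot be dispensed with. ∎

## 3 The Axioms

### 3.1 Monotonicity, consistency and continuity

Our first three axioms are standard.

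**A1** (Resource monotonicity). If $E\le E'$, then $\varphi(N,c,E)\le\varphi(N,c,E')$.

**A2** (Bilateral consistency). If $x=\varphi(N,c,E)$ and $i,j$ are distinct members of $N$, then $\varphi(\{i,j\},(c_i,c_j),x_i+x_j)=(x_i,x_j)$.

**A3** (Continuity). For each $N$, the vector $\varphi(N,c,E)$ is continuous in $(c,E)$.

A rule is *consistent* if the condition in A2 holds for all subsets of $N$, not only pairs. Under A1, the vectors chosen for given $N$ and $c$ form a path from $0$ to $c$, and each award is continuous in $E$.

In Young's symmetric setting, A1 follows from the other axioms. Without symmetry it does not, even given Stovall's additional axioms (Levínský and Zelený, 2020). Like Stovall, we assume it. The next example shows that our results need it.

**Example 4.** Let $I=\{1,2,3\}$. Claimants 1 and 2 always receive $\min(c_i,h)$ for a common $h$. If 3 is absent, $h$ simply rises from $0$. If 3 is present, there are three stages:

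1. The value of $h$ rises to $1$, with $x_3=0$.
2. The award $x_3$ rises to $c_3$, while $h=1-\frac14\min(x_3,c_3-x_3,1)$.
3. The value of $h$ rises from $1$.

In the middle stage, the total of any group containing 3 increases at least half as fast as $x_3$. So this defines a continuous and consistent rule.

With claims $(1,1,2)$, the rule chooses both $(1,1,0)$ and $(\frac34,\frac34,1)$. By (1), in any index that it respects, all three claimants are flat at one level. ∎

### 3.2 Revealed priority

**Definition 4.** For units $a=(i,c_i,s)$ and $b=(j,c_j,t)$ with $i\ne j$, write $a\prec b$ if, in some two-person problem with these claims, $i$ receives more than $s$ and $j$ receives less than $t$.

So $a\prec b$ means that $a$ is sometimes paid when $b$ is not. Units with the same owner are not compared directly, since nobody appears twice in a problem.

A *cycle* is a sequence $a_1\prec a_2\prec\dots\prec a_n\prec a_1$, in which repetitions are allowed. Example 3 shows that cycles can occur. The following result limits them.

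**Proposition 2.** *Under A1 and A2, the units in any cycle have only two owners.*

### 3.3 Cancellation

A cycle describes a sequence of transfers, each favored by the rule, that cancel when added up. Additive representations are usually obtained by ruling out such sequences (Krantz et al., 1971). Here it is enough to rule out the shortest.

**A4** (Two-person cancellation). There is no cycle $a\prec b\prec a'\prec b'\prec a$ in which $a,a'$ have one owner and $b,b'$ have another.

This is essentially a two-claimant form of Stovall's intrapersonal consistency.

**Proposition 3.** *Suppose that A1 and A2 hold.*

*(a) If A4 holds, then there are no cycles at all.*

*(b) If there are at least three potential claimants and every award is strictly increasing in the endowment, then A4 holds.*

## 4 Representation Theorems

### 4.1 A representation theorem for all monotonic rules

**Theorem 1.** *A rule satisfies A1 and A2 iff it is an index rule. Moreover, every index rule is consistent.*

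The set of levels is constructed from the rule. The proof identifies units that lie on a common cycle, and extends the resulting partial order to a linear one. Proposition 2 makes this index sparse. Without continuity, real numbers do not suffice as levels, for the usual lexicographic reason.

**Example 5.** Suppose that there are at least three claimants, and let $u_i(c,t)=(c,t)$, ordered lexicographically. Smaller claims are paid first, and equal claims are paid equally.

Suppose that this rule respected a sparse real-valued index. Let $J_c$ be the smallest interval containing the levels of the units of claimants 1, 2 and 3 with claim $c$. By sparseness, $J_c$ is nondegenerate. If $c<c'$, then each of these units with claim $c$ is linked to each with claim $c'$ by two steps of $\prec$, through an intermediate claim. So the intervals $J_c$ have disjoint interiors, which is impossible. ∎

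### 4.2 A representation theorem for continuous rules

A *separable concave welfare function* has the form $\sum_{i\in N}W_i(c_i,x_i)$, where each $W_i(c,\cdot)$ is continuous and concave on $[0,c]$. Its *marginal index* $u_i(c,\cdot)$ is the negative of the right derivative of $W_i(c,\cdot)$.

An awards vector maximizes welfare iff it respects the marginal index (Lemma 3 in the Appendix). That index is sparse iff no three claimants have linear pieces with the same slope. In that case, by (1), the maximizers in any problem differ in the awards of at most two claimants.

**Theorem 2.** *A continuous rule satisfies A1 and A2 iff it maximizes a separable concave welfare function whose marginal index is sparse, with ties resolved by a tie-breaking scheme.*

Theorem 2 does not assert that welfare varies continuously with claims. That would be false.

**Example 6.** Let $I=\{1,2,3\}$, and let $\theta:(0,\infty)^2\to[0,1]$ be continuous, with $\theta(\cdot,1)=1$. Claimant 1 is always served before claimant 3.

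- If $c_2\le1$, claimants 1 and 2 share as in Example 3, and 3 comes last.
- If $c_2\ge1$, claimant 1 comes first, and 2 and 3 share with weight $\theta(c_3,c_2)$ on "2 first".

The two descriptions agree when $c_2=1$, so this index rule is continuous.

Take strictly monotone sequences of claims $g_n\uparrow1$ and $h_n\downarrow1$. By the Tietze extension theorem we can require, both for $d=g$ and for $d=h$, that
$$\theta(2n,d_n)=\theta(2n+1,d_{n+1})=1,\qquad \theta(2n,d_{n+1})=\theta(2n+1,d_n)=0 .$$
Suppose that the rule maximizes a separable concave welfare function. The resulting cycles force all the functions $W_2(g_n,\cdot)$ to be linear with one slope, shared with a linear piece of $W_1$. Likewise, all the $W_2(h_n,\cdot)$ have one slope, shared with a linear piece of $W_3$. If $W_2$ is jointly continuous, the two slopes are equal, so the marginal index is not sparse. ∎

### 4.3 Removing the ties

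Cancellation eliminates both the ties and the difficulty in Example 6.

**Theorem 3.** *A rule satisfies A1–A4 iff there is a separable concave welfare function, with each $W_i$ jointly continuous in $(c,x)$, of which the rule's choice is the unique maximizer in every problem.*

By Proposition 3(b), A4 is redundant for strictly monotonic rules with at least three potential claimants. In general the class in Theorem 3 is strictly larger than Stovall's. The rule of Example 2 is not parametric, yet it is the unique maximizer when $W_2(c,x)=-cx$ and $W_i(c,x)=-x^2/2$ for $i\ne2$.

## 5 Finite Data

A *data set* is a finite collection of problems, each with an observed awards vector. For each claimant $i$ and each claim $c$ with which she is observed, her observed awards cut $(0,c)$ into open intervals, which we call *cells*. The *priority graph* has the cells as its vertices. It has an arc from one cell to another if some observation involves both, and pays the first but not the second.

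**Theorem 4.** *The following are equivalent.*

*(a) The data are generated by a rule satisfying A1 and A2.*

*(b) The data are generated by a rule satisfying A1, A2 and A3.*

*(c) No two cells are joined by arcs in both directions, and no strongly connected component of the priority graph contains cells of three claimants.*

Condition (c) can be checked in polynomial time. As in Afriat's (1967) theorem on demand, continuity adds no testable restriction. Unlike in that theorem, some cycles are compatible with the axioms. For a cycle longer than two, what matters is the number of people in its component.

## 6 Conclusion

Symmetry contributes less to Young's theorem than it appears to. For continuous and monotonic rules, consistency by itself produces a separable concave objective. The only additional freedom belongs to pairs of claimants who are paid while everybody else waits.

We have assumed monotonicity throughout. Example 4 shows that without it there are continuous and consistent rules of a different kind, in which several awards retreat together. We have not classified those rules.

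## Appendix

For a unit $a$, the symbols $a^-$ and $a^+$ denote units with the same owner and claim as $a$, and with a strictly smaller or larger third coordinate. Write $a\to b$ if either $a\prec b$ or $b$ has the form $a^+$.

Under A2, a rule respects any index $u$ such that $a\to b$ implies $u(a)\le u(b)$. Indeed, if $a$ is paid and $b$ is unpaid in some problem, then $a\to b$.

**Proof of Proposition 1.** Fix $N$ and $c$. We first show that the admissible vectors, for all endowments together, are totally ordered.

Suppose that $x$ and $y$ are admissible, with $x_i>y_i$ and $x_j<y_j$. By (1), $i$ and $j$ are flat at a common level, and both $(x_i,x_j)$ and $(y_i,y_j)$ lie in its rectangle. They cannot both lie on its path. This contradiction proves the ordering, and hence uniqueness.

For existence, note that $r(\lambda)\le\ell(\mu)$ when $\lambda<\mu$, and that every vector in $[\ell(\lambda),r(\lambda)]$ respects $u$. Also, if $x\ge r(\mu)$ or $x\le\ell(\mu)$, then $x$ meets the tie-breaking requirement at $\mu$, because a path contains its endpoints.

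Suppose first that $|\ell(\lambda)|<E<|r(\lambda)|$ for some $\lambda$. By sparseness, $\ell(\lambda)$ and $r(\lambda)$ differ in at most two coordinates. Take the vector between them with total $E$, using the prescribed path if two members of $N$ are flat at $\lambda$. It is admissible.

Otherwise, call $\lambda$ *low* if $|r(\lambda)|\le E$, and *high* if not. Every high level has $|\ell(\lambda)|\ge E$ and lies above every low level. Let $p$ be the supremum of $r(\lambda)$ over low levels, or $0$ if there are none. Let $q$ be the infimum of $\ell(\lambda)$ over high levels, or $c$ if there are none. Both families of vectors are totally ordered, so $|p|\le E\le|q|$.

A unit $(i,c_i,t)$ with a low level has $t\le p_i$, and one with a high level has $t\ge q_i$. Hence $q\le p$, so that $p=q$ and $|p|=E$. Units below $p_i$ have low levels and units above $q_j$ have high levels, so $p$ respects $u$. Finally, for every $\mu$ either $p\ge r(\mu)$ or $p\le\ell(\mu)$. So $p$ is admissible. ∎

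**Lemma 1.** *Assume A1 and A2.*

*(a) The relation $\prec$ is asymmetric.*

*(b) If $a\prec b$, then $a^-\prec b$ and $a\prec b^+$ always, and $a^+\prec b^-$ whenever $a^+$ and $b^-$ are close enough to $a$ and $b$. Under A3, $\prec$ is open in $X\times X$.*

*(c) If $a$ and $b$ have different owners and $b\not\prec a$, then $a^-\prec b^+$ for all $a^-$ and $b^+$.*

*(d) If $a\prec b\prec e$ and the three owners are distinct, then $a\prec e$.*

*Proof.* Part (a) holds because the two-person awards for given claims are totally ordered.

Part (b) follows from the strict inequalities in Definition 4. For openness, note that an endowment witnessing $a\prec b$ is less than the sum of the two claims, so it remains feasible for nearby claims.

For (c), let $a=(i,c_i,s)$ and $b=(j,c_j,t)$, and let $x$ be the two-person award at endowment $s+t$. If $x_j>t$, then $x_i<s$, and so $b\prec a$. Hence $x_j\le t$ and $x_i\ge s$, which gives $a^-\prec b^+$.

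For (d), let $a=(i,c_i,s)$, $b=(j,c_j,t)$ and $e=(k,c_k,w)$. In the three-person problem with these claims, choose the endowment so that the award $x$ has $x_j=t$. By A2, $(x_i,x_j)$ lies on the two-person path of $i$ and $j$. So does a point $y$ with $y_i>s$ and $y_j<t$. Hence $x_i\ge y_i>s$. In the same way, $x_k<w$. Applying A2 to $i$ and $k$ gives $a\prec e$. ∎

By (b) and (c), any two open intervals of units with different owners have open subintervals such that every unit of one precedes every unit of the other.

**Proof of Proposition 2.** Suppose not, and take a shortest cycle $a_1,\dots,a_n$ with at least three owners. Adjacent units have different owners. Some three cyclically consecutive units have distinct owners, since otherwise the owners would alternate. Say that $a_1,a_2,a_3$ belong to $i,k,j$, respectively.

By Lemma 1(d), $a_1\prec a_3$, so deleting $a_2$ leaves a cycle. By minimality its owners alternate between $i$ and $j$, and by Lemma 1(a) its length is at least four. Thus $n\ge5$, the owner of $a_4$ is $i$, and the owner of $a_5$ is $j$.

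Now $a_2,a_3,a_4$ have distinct owners, so we can instead delete $a_3$ from the original cycle. The result is shorter, and it still contains $a_1$, $a_2$ and $a_5$, which have three owners. This is a contradiction. ∎

**Proof of Proposition 3.** (a) Suppose that $a\prec b\prec a'\prec b'$, with two alternating owners. We claim that $a\prec b'$. If not, Lemma 1(b) and (c) give
$$a^+\prec b\prec a'\prec (b')^-\prec a^+$$
for suitable nearby units, contradicting A4.

By Proposition 2, every cycle has two alternating owners. So every cycle can be shortened repeatedly until its length is two. This contradicts Lemma 1(a).

(b) Suppose that $a\prec b$ is a step in a cycle, and add a third claimant $k$ to the corresponding problem. As the endowment varies, the total of the first two claimants takes all feasible values. By A2, there is therefore an open interval of endowments at which $a$ is paid and $b$ is not.

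The award of $k$ increases strictly on this interval, so she owns a unit $z$ with $a\prec z\prec b$. Inserting $z$ into the cycle contradicts Proposition 2. ∎

**Lemma 2.** *If a rule satisfies A1 and A2 and respects a sparse index $u$, then it is the index rule for $u$ and some tie-breaking scheme.*

*Proof.* Suppose that $x$ respects $u$ and that $x_i>r_i(\lambda)$ for some $i$. Then a unit with level above $\lambda$ is paid. Hence $x\ge r(\lambda)$, and $|x|>|r(\lambda)|$. Symmetrically, $x_i<\ell_i(\lambda)$ implies $|x|<|\ell(\lambda)|$. So a vector that respects $u$ and has total between $|\ell(\lambda)|$ and $|r(\lambda)|$ lies in $[\ell(\lambda),r(\lambda)]$.

It follows that the rule's two-person path for $(c_i,c_j)$ meets each tie-breaking rectangle in a path between its corners. Use these intersections as the scheme. By A2, every vector chosen by the rule is admissible, and Proposition 1 completes the proof. ∎

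**Proof of Theorem 1.** An index rule satisfies A1 because the admissible vectors for given claims are totally ordered. It is consistent because the restriction of an admissible vector to a subgroup is admissible.

Conversely, assume A1 and A2. The reflexive and transitive closure of $\to$ is a preorder on $X$. We claim that each of its equivalence classes has at most two owners.

If not, some closed $\to$-walk visits three owners. By Lemma 1(b), two steps $a\to a^+\prec b$ can be replaced by the single step $a\prec b$, without changing the set of owners. Repeating this produces a cycle with at least three owners, contradicting Proposition 2.

By Szpilrajn's (1930) theorem that every partial order has a linear extension, we can order the classes linearly in a way that extends the preorder. Let $u(a)$ be the class of $a$. Then $u$ is a sparse index, and the rule respects it. Now apply Lemma 2. ∎

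**Lemma 3.** *An awards vector maximizes a separable concave welfare function iff it respects the marginal index $u$.*

*Proof.* We have $W_i(c,x)=W_i(c,0)-\int_0^x u_i(c,t)\,dt$.

Suppose that $s<x_i$, $t>x_j$ and $u_i(c_i,s)>u_j(c_j,t)$. Then $i\ne j$, and a small transfer from $i$ to $j$ raises welfare.

Conversely, suppose that $x$ respects $u$, and let $y$ be another awards vector for the same problem. The units paid only by $x$ and those paid only by $y$ have the same total length. No level in the first set exceeds a level in the second. So welfare at $y$ is at most welfare at $x$. ∎

**Proof of Theorem 2.** A rule with such a representation is an index rule by Lemma 3, so it satisfies A1 and A2.

Conversely, assume A1–A3, and let $u$ be the index constructed in the proof of Theorem 1. Recall that each level of $u$ has at most two owners. Let $d_1,d_2,\dots$ be dense in $X$. Let $\sigma_n(a)$ be $-1$, $0$ or $1$ according as $u(a)$ is below, equal to or above $u(d_n)$, and put
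$$v(a)=\sum_n2^{-n}\sigma_n(a).$$
Since $v$ is a nondecreasing function of $u$, it is an index that the rule respects.

We show that $v$ is sparse. Suppose that three claimants have intervals of units at one level of $v$. Shrinking the intervals as described after Lemma 1, we find one unit in each such that the three are pairwise comparable. They do not form a cycle, so we can label them $a\prec b\prec e$.

Since $\prec$ is open, some $d_n$ with the same owner as $b$ satisfies $a\prec d_n\prec e$. Then $u(a)\le u(d_n)\le u(e)$. These levels are not all equal, because the three owners are distinct. So $\sigma_n(a)<\sigma_n(e)$, while $\sigma_m(a)\le\sigma_m(e)$ for every $m$. Thus $v(a)<v(e)$, a contradiction.

Now take $W_i(c,x)=-\int_0^x v_i(c,t)\,dt$, and apply Lemmas 2 and 3. ∎

For Theorem 3 we need an index that varies continuously with the claim, while being allowed to jump in $t$. Call $\psi:X\to[0,1]$ *regular* if it satisfies the following conditions.

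**R1.** If $a\to b$, then $\psi(a)\le\psi(b)$.

**R2.** The function $\psi$ is lower semicontinuous, and the limit superior of $\psi$ at any unit $z$ is at most $\psi(z^+)$, for every $z^+$.

**Lemma 4.** *Assume A1–A4. If $a\prec b$, then there is a regular $\psi$ with $\psi(a)=0$ and $\psi(b)=1$.*

*Proof.* Let $\lhd$ be the transitive closure of $\prec$. It is open by Lemma 1(b), and irreflexive by Proposition 3(a). Moreover,
$$\text{if } z\lhd z' \text{ and their owners differ, then } z\prec z'. \tag{2}$$
For otherwise Lemma 1(b) and (c) would give $z^+\lhd (z')^-\prec z^+$ for suitable nearby units.

Let $Z$ consist of $a$, $b$, and all $z$ with $a\lhd z\lhd b$. There are two cases.

*Case 1: whenever $p\lhd q$ in $Z$, some $z$ satisfies $p\lhd z\lhd q$.*

Choose units $p_r\in Z$, for dyadic $r\in[0,1]$, with $p_0=a$, $p_1=b$, and $p_r\lhd p_s$ whenever $r<s$. Put
$$\psi(z)=\sup\{r:p_r\lhd z\},$$
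with $\sup\emptyset=0$. Then $\psi(a)=0$ and $\psi(b)=1$. Property R1 follows from transitivity and Lemma 1(b). Lower semicontinuity follows from the openness of $\lhd$.

For the rest of R2, there is nothing to prove if $\psi(z^+)=1$. Otherwise, take dyadic $r,s$ with $\psi(z^+)<r<s\le1$. There is a $\prec$-chain from $p_r$ to $p_s$ with at least two interior terms. Consecutive terms have different owners, so some interior term $w$ has a different owner from $z$.

We have $w\not\prec z^+$, since otherwise $p_r\lhd z^+$. By Lemma 1(c) and (b), $z\prec w^+\lhd p_s$ for $w^+$ close to $w$. Therefore every unit $z'$ near $z$ satisfies $z'\lhd p_s$. By irreflexivity, $\psi(z')\le s$ for all these units. Letting $s$ decrease to $\psi(z^+)$ proves R2.

*Case 2: there are $p\lhd q$ in $Z$ with no unit between them.*

Then $p\prec q$. Let $k$ be the owner of $p$. Choose an open interval $J$ of units $p^+$ and an open interval $J'$ of units $q^-$ such that every unit of $J$ precedes every unit of $J'$. No $\prec$-chain of two or more steps leads from $J$ to $J'$, since by Lemma 1(b) it would give one from $p$ to $q$.

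The *reference interval* of a unit $z$ is $J'$ if $k$ owns $z$, and $J$ otherwise. Its owner always differs from that of $z$. The units $w$ of the reference interval with $w\prec z$ form an initial subinterval. Let $\psi(z)$ be the fraction of the reference interval that they occupy. Then $\psi(p)=0$ and $\psi(q)=1$.

We verify R1. Lemma 1(b) gives $\psi(z)\le\psi(z^+)$. Suppose that $z\prec z'$.

- If $k$ owns neither unit, then (2) gives $\psi(z)\le\psi(z')$.
- If $k$ owns $z$ and $\psi(z)>0$, then a chain leads from every unit of $J$, through $J'$ and $z$, to $z'$. By (2), $\psi(z')=1$.
- If $k$ owns $z'$, we cannot have both $\psi(z)>0$ and $\psi(z')<1$. For then some $w\in J$ satisfies $w\prec z$, and some $w'\in J'$ satisfies $w'\not\prec z'$. Lemma 1(b) and (c) give a chain $w\prec z\prec (z')^-\prec (w')^+$ from $J$ to $J'$, which is impossible.

So R1 holds. In particular, $\psi(a)=0$ and $\psi(b)=1$.

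Lower semicontinuity again follows from openness. Finally, suppose that a reference unit $w$ satisfies $w\not\prec z^+$. Then $z\prec w^+$ for every $w^+$, by Lemma 1(c). For each such $w^+$, all $z'$ near $z$ satisfy $z'\prec w^+$, and so $w^+\not\prec z'$. Letting $w$ and $w^+$ decrease to the end of the initial subinterval for $z^+$ proves R2. ∎

**Proof of Theorem 3.** Suppose that the rule has such a representation. The set of awards vectors is compact and varies continuously with $(c,E)$, so A3 follows from Berge's maximum theorem.

No two claimants are flat at one level of the marginal index $u$, since otherwise some two-person problem would have a segment of maximizers. So the rule is an index rule, and it satisfies A1 and A2.

By Lemma 3, $a\prec b$ implies $u(a)\le u(b)$, so $u$ is constant on any cycle. A cycle persists when the third coordinate of one of its units is changed slightly. Its owners would therefore be flat at a common level. Thus A4 holds.

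Conversely, assume A1–A4. Given $a\prec b$, choose $a^+\prec b$, and apply Lemma 4 to that pair. By R2, the resulting $\psi$ is below $\frac12$ near $a$ and above $\frac12$ near $b$. The space $X\times X$ is second countable, so countably many of these product neighborhoods cover $\prec$. Let $\psi_1,\psi_2,\dots$ be the corresponding functions, and put
$$u=\sum_n2^{-n}\psi_n .$$
Then $u$ is regular, since the series converges uniformly. Moreover, $a\prec b$ implies $u(a)<u(b)$.

The rule respects $u$. Any two intervals of units with different owners contain a comparable pair, so no two claimants are flat at one level. Let
$$W_i(c,x)=-\int_0^x u_i(c,t)\,dt.$$
By Lemma 3 and (1), the rule chooses the unique maximizer.

If $c_n\to c$, then R2 gives $u_i(c_n,t)\to u_i(c,t)$ at every continuity point $t$ of $u_i(c,\cdot)$. This is all but countably many $t\in(0,c)$. By bounded convergence, $W_i$ is jointly continuous. ∎

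**Proof of Theorem 4.** Clearly (b) implies (a).

Assume (a). An arc between two cells gives the relation $\to$ between their midpoints. Arcs in both directions are impossible for cells with the same owner, and contradict Lemma 1(a) for cells with different owners. The proof of Theorem 1 shows that a strongly connected component has at most two owners. So (c) holds.

Now assume (c). Number the components $1,\dots,L$ so that no arc leads to a smaller number. For each observed pair $(i,c)$, there is an arc from each cell to the next, so the component numbers are nondecreasing along $(0,c)$. Let $w_i(c,\lambda)$ be the fraction of $(0,c)$ occupied by cells of component $\lambda$.

Extend $w_i$ to all claims by linear interpolation, keeping it constant beyond the smallest and largest observed claims. Give each unobserved claimant an integer level of her own above $L$, with weight $1$. Define
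$$u_i(c,t)=\min\Big\{\lambda: t\le c\sum_{\mu\le\lambda}w_i(c,\mu)\Big\}.$$
By (c), this index is sparse. Every observed vector respects it, because arcs never lead to a smaller number.

Consider a level at which $i$ and $j$ are both flat, and a pair of claims with which they are observed together. Their observed pairs of awards are totally ordered, since otherwise two cells would be joined in both directions. So those in the rectangle lie on a path between its corners. This path is the image, under the coordinatewise affine map from $[0,1]^2$ onto the rectangle, of a continuous nondecreasing curve $\gamma:[0,1]\to[0,1]^2$ from $(0,0)$ to $(1,1)$.

For arbitrary pairs of claims, use convex combinations of these finitely many curves. Choose the coefficients to be continuous in the claims and to select the right curve at each observed pair. If $i$ and $j$ are never observed together, use the diagonal. This defines a tie-breaking scheme for which all the observed vectors are admissible.

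It remains to check that the index rule is continuous. For fixed $N$, only finitely many levels carry weight. Traversing them in turn gives a jointly continuous map $(c,s)\mapsto x(c,s)$, with $s\in[0,1]$, whose range for each $c$ is the set of admissible vectors. Since $[0,1]$ is compact, the rule has a closed graph. It is also locally bounded, so it is continuous. Thus (b) holds. ∎
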